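\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assertion}{Assertion}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Pro}{Prob}
\newcommand{\Ee}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Füredi--Kahn--Seymour conjecture holds for hypergraphs with edges of size at least eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every edge-weighted hypergraph whose edges have size at least eight contains a matching $M$ such that $\sum_{e\in M}(\abs{e}-1+1/\abs{e})\,w(e)$ is at least the maximum weight of a fractional matching. For these hypergraphs, this confirms a conjecture of Füredi, Kahn and Seymour [On the fractional matching polytope of a hypergraph. Combinatorica 13 (1993), 167--180].
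\end{abstract}

\section{Introduction}
A cornerstone of combinatorial optimization is the fact that, in a bipartite graph, no fractional matching is heavier than the best matching. This fails already for the triangle, and the gap widens in hypergraphs. For instance, a projective plane with lines of size $k$ has no two disjoint lines, while assigning $1/k$ to every line gives a fractional matching of total value
\[g(k)=k-1+\frac1k.\]
Füredi~\cite{Fur} showed that this example is the worst one: in a $k$-uniform hypergraph, the fractional matching number is at most $g(k)$ times the matching number.

When the edges have different sizes, it is wasteful to charge all of them at the rate of the largest one. In 1993, Füredi, Kahn and Seymour proposed that each edge needs to pay only for its own size, whatever the weights.

\begin{conjecture}[Füredi, Kahn and Seymour~\cite{FKS}]\label{conj}
For every hypergraph $H$, every non-negative weight function $w$ on its edges and every fractional matching $x$ of $H$, there is a matching $M$ of $H$ such that
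\[\sum_{e\in M}g(\abs{e})\,w(e)\ge\sum_{e\in E(H)}x(e)\,w(e).\]
\end{conjecture}

Our main result is the following.

\begin{theorem}\label{thm-main}
Conjecture~\ref{conj} holds for every hypergraph in which all edges have at least eight vertices.
\end{theorem}

No restriction is placed on the largest size of an edge, on the number of different sizes or on the weights. Projective planes show that $g(k)$ cannot be lowered when $k-1$ is a prime power. We do not prove the whole conjecture: smaller edges may be present, but we then have to give them the coefficient $\abs{e}$ instead of $g(\abs{e})$; see Theorem~\ref{thm-gen}.

\subsection{History of the problem and related results}
Füredi, Kahn and Seymour~\cite{FKS} verified their conjecture in three cases: when $H$ is uniform, when $H$ is intersecting, and when $w$ is constant. Chan and Lau~\cite{CL} later gave an algorithmic proof of the uniform case.

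For general weighted hypergraphs, progress has been measured by the coefficient that can replace $g(\abs{e})$. Brubach, Sankararaman, Srinivasan and Xu~\cite{BSSX} obtained $\abs{e}+o(\abs{e})$ by randomized rounding. Anegg, Angelidakis and Zenklusen~\cite{AAZ} improved this to $\abs{e}-(\abs{e}-1)x(e)$. The closest work to ours is that of Bansal and Harris~\cite{BH}. Using iterated rounding, they proved the conjecture for hypergraphs with edges of size at most three, and in general they obtained a coefficient $\abs{e}-\delta(e)$, where $\delta(e)$ is positive but vanishes as $\abs{e}$ grows. As far as we know, no earlier result saves even a fixed positive constant over $\abs{e}$ for edges of arbitrary sizes.

Our terminology and use of duality follow the proof by Dvořák, Sereni and Volec~\cite{DSV} that subcubic triangle-free graphs are fractionally $14/5$-colorable. They pass from an unweighted bound to a weighted one by allowing each vertex its own \emph{demand}, by moving between weights and colorings through duality, and by finishing a minimal counterexample with an average in which local losses cancel. Colorings with such demands were studied further by Kelly and Postle~\cite{KP} and by Martinsson and Steiner~\cite{MS}. Here an edge $e$ demands $x(e)/g(\abs{e})$, and the average is taken over two independent random matchings of a minimal counterexample. It reduces the problem to a quadratic inequality for intersecting families.

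We borrow three further ideas. In a maximum independent set, the vertices that can replace a given vertex form a clique; this drives the fractional version of Reed's bound~\cite[Chapter~21]{MR}. Entropy-maximizing distributions on matchings with prescribed marginals were used for edge-coloring by Kahn~\cite{Kahn}. Finally, exchanging a component between two independent samples is a standard device for the hard-core model; see van den Berg and Steif~\cite{BS}.

\section{Preliminaries}
All hypergraphs are finite, their edges are non-empty, and parallel edges are allowed. A \emph{matching} is a set of pairwise disjoint edges. It is \emph{maximal} if no edge can be added to it. A set of edges is \emph{intersecting} if no two of them are disjoint. A \emph{fractional matching} of $H$ is a non-negative function $x$ on $E(H)$ such that $\sum_{e\ni v}x(e)\le1$ for every vertex $v$. We write $M+e$ and $M-e$ for the addition and the removal of an edge. Sums over $e,e'$ run over ordered pairs of edges and include the pairs with $e=e'$.

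A \emph{demand function} is a function $f\colon E(H)\to[0,1]$. An \emph{$f$-coloring} of $H$ is a probability distribution on the matchings of $H$ such that $\Pro[e\in M]\ge f(e)$ for every edge $e$. Two remarks will be used without further mention.
\begin{itemize}
\item By discarding edges at random, an $f$-coloring can be turned into one with $\Pro[e\in M]=f(e)$ for every $e$. We call such a coloring \emph{exact}.
\item Consequently, the demand functions that admit a coloring form the convex hull of the incidence vectors of matchings. In particular, this set is compact and convex.
\end{itemize}

The next statement is, in essence, \cite[Theorem~2.1]{DSV} applied to the line graph of $H$.

\begin{theorem}\label{thm-dual}
For a hypergraph $H$ and a demand function $f$, the following are equivalent.
\begin{enumerate}
\item[(a)] The hypergraph $H$ has an $f$-coloring.
\item[(b)] For every non-negative weight function $w$, some matching $M$ satisfies $\sum_{e\in M}w(e)\ge\sum_{e\in E(H)}f(e)w(e)$.
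\end{enumerate}
\end{theorem}
\begin{proof}
Taking expectations shows that (a) implies (b). If (a) fails, then a hyperplane separates $f$ from the convex hull above. Hence there is a real function $w$ with $\sum_{e\in M}w(e)<\sum_e f(e)w(e)$ for every matching $M$. Replace the negative values of $w$ by zero. This does not decrease the right side. Since subsets of matchings are matchings, it does not change the maximum of the left side. Thus (b) fails.
\end{proof}

Applying Theorem~\ref{thm-dual} to the weights $g(\abs{e})w(e)$, we see that Conjecture~\ref{conj} asks for a coloring with demands $x(e)/g(\abs{e})$.

\section{The proof}
Set $g^*(k)=k$ for $k\le7$ and $g^*(k)=g(k)$ for $k\ge8$. The function $g^*$ is increasing. For a fractional matching $x$, let $f_x$ be the demand function given by $f_x(e)=x(e)/g^*(\abs{e})$. By Theorem~\ref{thm-dual}, the following statement implies Theorem~\ref{thm-main}.

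\begin{theorem}\label{thm-gen}
If $x$ is a fractional matching of a hypergraph $H$, then $H$ has an $f_x$-coloring.
\end{theorem}

A \emph{minimal counterexample} is a pair $(H,x)$ that violates Theorem~\ref{thm-gen} and, subject to this, has as few edges as possible. Thus $E(H)\neq\varnothing$, and $H-e$ has a coloring with the demands $f_x$ for every edge $e$.

\begin{lemma}\label{lem-size}
If $(H,x)$ is a minimal counterexample, then $x(e)>0$ and $\abs{e}\ge8$ for every edge $e$.
\end{lemma}
\begin{proof}
If $x(e)=0$, then an $f_x$-coloring of $H-e$ is also one of $H$. Suppose now that a smallest edge $e$ has size $k\le7$. Every edge $e'$ satisfies $f_x(e')\le x(e')/k$. Hence the demands of the edges meeting $e$, including $e$ itself, add up to at most~$1$. In an exact $f_x$-coloring of $H-e$, the random matching therefore avoids all vertices of $e$ with probability at least $f_x(e)$. Adding $e$ whenever this happens gives an $f_x$-coloring of $H$, a contradiction.
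\end{proof}

Given a minimal counterexample $(H,x)$, let $c$ be the largest number such that $H$ has a $(cf_x)$-coloring. Then $0<c<1$. Put $q=cf_x$, so that
\[q(e)=\frac{c\,x(e)}{g(\abs{e})}>0\qquad\text{for every }e\in E(H).\]
Among all exact $q$-colorings, let $\mu$ be one that maximizes the entropy $-\sum_M\mu(M)\ln\mu(M)$. We keep this notation in the next two lemmas.

\begin{lemma}\label{lem-mu}
Let $(H,x)$ be a minimal counterexample. The distribution $\mu$ has the following properties.
\begin{enumerate}
\item Every matching $M$ with $\mu(M)>0$ is maximal.
\item If $N$ and $N'$ are matchings, and each of the edges $e$ and $e'$ is disjoint from all edges of $N\cup N'$, then
\[\mu(N+e)\,\mu(N'+e')=\mu(N+e')\,\mu(N'+e).\]
\end{enumerate}
\end{lemma}
\begin{proof}
1. Suppose that an edge $e$ can be added to a matching $M$ with $\mu(M)>0$. Moving the mass of $M$ to $M+e$ gives a distribution that meets all the demands $q$ and exceeds the demand of $e$. Use this distribution with probability $1-\varepsilon$, and an $f_x$-coloring of $H-e$ with probability $\varepsilon$. Every edge $e'\neq e$ then appears with probability at least $(c+\varepsilon(1-c))f_x(e')$. If $\varepsilon>0$ is small, then $e$ still appears with probability greater than $cf_x(e)$. This contradicts the choice of $c$.

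2. The equality is trivial if $e=e'$ or $N=N'$. Otherwise the four matchings involved are distinct. Suppose, by symmetry, that the left side is the larger one. Take mass $\varepsilon$ from each of $N+e$ and $N'+e'$, and add mass $\varepsilon$ to each of $N+e'$ and $N'+e$. No edge changes its probability. The right derivative of the entropy at $\varepsilon=0$ is
\[\ln\bigl(\mu(N+e)\mu(N'+e')\bigr)-\ln\bigl(\mu(N+e')\mu(N'+e)\bigr),\]
which is positive, possibly infinite. This contradicts the choice of $\mu$.
\end{proof}

We now compare two independent samples from $\mu$. An edge of one sample meets at least $4/3$ edges of the other on average, except for a loss that can be distributed over intersecting families.

\begin{lemma}\label{lem-two}
Let $(H,x)$ be a minimal counterexample. There is a finite family $\mathcal Z$ of non-negative functions on $E(H)$, each with intersecting support, such that the numbers $T(e,e')=\sum_{z\in\mathcal Z}z(e)z(e')$ satisfy
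\begin{equation}\label{eq-T}
T(e,e)=q(e)^2\qquad\text{and}\qquad T(e,e')\le q(e)q(e')
\end{equation}
for all edges $e$ and $e'$, and
\begin{equation}\label{eq-two}
\sum_{e,e'\colon e\cap e'\neq\varnothing}q(e)q(e')\ge\frac43\sum_e q(e)-\frac13\sum_{e,e'}T(e,e').
\end{equation}
\end{lemma}
\begin{proof}
The family $\mathcal Z$ has one member $z$ for each ordered pair $(N,N')$ of matchings. We set
\[z(e)=\sqrt{\mu(N+e)\,\mu(N'+e)}\]
if $e$ is disjoint from all edges of $N\cup N'$, and $z(e)=0$ otherwise. If $z$ were positive on two disjoint edges $e$ and $e'$, then $N+e$ would have positive probability without being maximal. So the support of $z$ is intersecting by Lemma~\ref{lem-mu}.

In the second part of Lemma~\ref{lem-mu}, the product of the two sides is $z(e)^2z(e')^2$. Hence both sides are equal to $z(e)z(e')$. Let $M$ and $M'$ be independent samples from $\mu$. Summing over $(N,N')$, we find that $T(e,e')$ is the probability of the following event: $e\in M$, $e'\in M'$, and both $e$ and $e'$ are disjoint from all edges of $(M-e)\cup(M'-e')$. For $e=e'$, this event just says that $e\in M\cap M'$. This proves~\eqref{eq-T}.

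Let $B$ be the bipartite graph whose parts are disjoint copies of $M$ and $M'$, in which $e\in M$ is adjacent to $e'\in M'$ when $e\cap e'\neq\varnothing$. Since $M$ and $M'$ are maximal, $B$ has no isolated vertices. A component with $n\ge3$ vertices has at least $n-1\ge 2n/3$ edges. A component with $n=2$ vertices has $1=2n/3-1/3$ edges. Thus, if $B$ has $j$ components with two vertices, then
\[\abs{E(B)}\ge\frac23\bigl(\abs{M}+\abs{M'}\bigr)-\frac j3.\]
If $e$ meets $e'$, then the event described above says exactly that $e\in M$ and $e'\in M'$ form such a component. If $e$ and $e'$ are disjoint, then $T(e,e')=0$. Hence $\Ee[j]=\sum_{e,e'}T(e,e')$, and taking expectations gives~\eqref{eq-two}.
\end{proof}

It remains to control intersecting families. For two edges $e$ and $e'$, let
\[W(e,e')=\frac{\abs{e\cap e'}}{2}\left(\frac{g(\abs{e})}{g(\abs{e'})}+\frac{g(\abs{e'})}{g(\abs{e})}\right).\]
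Observe that $W(e,e')\ge1$ when the edges meet. The following inequality holds with equality for a projective plane when $z$ is constant and $x(e)=1/\abs{e}$.

\begin{lemma}\label{lem-int}
Let $K$ be an intersecting family of edges of size at least eight, and let $x$ be a positive fractional matching of $K$. Every non-negative function $z$ on $K$ satisfies
\[\sum_{e}\frac{(\abs{e}-2)^2}{\abs{e}}\cdot\frac{z(e)^2}{x(e)}+3\sum_{e,e'}z(e)z(e')W(e,e')\ge4\Bigl(\sum_e z(e)\Bigr)^2.\]
\end{lemma}
\begin{proof}
By homogeneity, we may assume that $\sum_e z(e)=1$. Throughout this proof, $\Ee$ refers to an edge $e$ chosen with probability $z(e)$, and $k=\abs{e}$. Let $A$ be the first sum in the statement. Let $\ell(v)=\sum_{e\ni v}z(e)$ for each vertex $v$, and set
\[L=\sum_v\ell(v)^2=\sum_{e,e'}z(e)z(e')\abs{e\cap e'},\qquad \rho=\frac1{\Ee[k]},\qquad \theta=\Ee[k]\,\Ee[1/k]-1.\]
Then $L\ge1$, $\rho\le1/8$ and $\theta\ge0$.

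The ratio $g(k)/k$ is increasing for $k\ge2$, and $\abs{e\cap e'}\ge1$. Therefore
\[W(e,e')\ge\abs{e\cap e'}+\frac12\left(\frac{\abs{e}}{\abs{e'}}+\frac{\abs{e'}}{\abs{e}}\right)-1,\]
and so $\sum_{e,e'}z(e)z(e')W(e,e')\ge L+\theta$. It thus suffices to prove that
\begin{equation}\label{eq-goal}
A+3L+3\theta\ge4.
\end{equation}
We may assume that $L<4/3$, and we put $\xi=1-1/L$.

For an edge $e$, define
\[\beta=\frac1L\sum_{v\in e}\ell(v)\qquad\text{and}\qquad\gamma=\frac1{L^2}\sum_{v\in e}\ell(v)^2.\]
We have $\Ee[\beta]=1$ and $\beta\le\sqrt{k\gamma}\le\sqrt k\,\beta$. Hence there are non-negative numbers $t$ and $d$, depending on $e$, such that
\[\beta=t+d\qquad\text{and}\qquad\sqrt{k\gamma}=t+\sqrt k\,d.\]
Let $D=\Ee[d]$, so that $\Ee[t]=1-D$. Finally, let $\varphi(k)=(k-1)k^{-3/2}$ and $\varphi_0=\varphi(1/\rho)=\sqrt\rho\,(1-\rho)$, and define $y\ge0$ by
\[\Ee[\varphi(k)t^2]=\varphi_0y^2.\]

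\begin{assertion}\label{as-1}
We have $\varphi_0y^2\le1/2$ and $\xi\ge\rho(1-\rho)+4\rho(y-1)$.
\end{assertion}
We count ordered pairs of distinct vertices $u$ and $v$. Let
\[m(u,v)=\sum_{e\supseteq\{u,v\}}\frac{z(e)}{\sqrt{\abs{e}}}.\]
Since $1\le\abs{e\cap e'}\le\sqrt{\abs{e}\abs{e'}}$,
\[\sum_{u\neq v}m(u,v)^2=\sum_{e,e'}z(e)z(e')\frac{\abs{e\cap e'}(\abs{e\cap e'}-1)}{\sqrt{\abs{e}\abs{e'}}}\le L-1.\]
As $\sum_v\ell(v)=1/\rho$, Hölder's inequality gives $\sum_v\ell(v)^4\ge L^3\rho^2$. Hence
\[\sum_{u\neq v}\ell(u)^2\ell(v)^2\le L^2(1-L\rho^2).\]
Moreover, $\beta^2-\gamma=(1-1/k)t^2+2(1-1/\sqrt k)td\ge(1-1/k)t^2$, and thus
\[\sum_{u\neq v}m(u,v)\ell(u)\ell(v)=L^2\,\Ee\left[\frac{\beta^2-\gamma}{\sqrt k}\right]\ge L^2\varphi_0y^2.\]
We combine these three estimates by the Cauchy--Schwarz inequality and divide by $L^4$, obtaining
\begin{equation}\label{eq-pairs}
\rho(1-\rho)^2y^4=(\varphi_0y^2)^2\le\xi(1-\xi-\rho^2).
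\end{equation}
The right side is at most $1/4$, which gives the first inequality of the assertion. As a function of $\xi$, the right side is concave. At the point $\rho(1-\rho)$ it has value $\rho(1-\rho)^2$ and slope $(1-\rho)^2$. Replacing it by this tangent in~\eqref{eq-pairs}, we get
\[\xi-\rho(1-\rho)\ge\rho(y^4-1)\ge4\rho(y-1).\]
This proves Assertion~\ref{as-1}.

\begin{assertion}\label{as-2}
We have $y\ge1-D$ and $\Ee[t/k]\le\rho y+\theta/4$.
\end{assertion}
The function $1/\varphi$ is concave on $[8,\infty)$, because its second derivative is
\[-\frac{k^2-6k-3}{4\sqrt k\,(k-1)^3}.\]
By the inequalities of Cauchy--Schwarz and Jensen,
\[(1-D)^2=\Ee[t]^2\le\Ee[\varphi(k)t^2]\,\Ee[1/\varphi(k)]\le y^2.\]

Next, let $\psi(k)=1/(k^2\varphi(k))=k^{-1/2}(k-1)^{-1}$. For $k\ge8$ and $r=k/(k-1)\le8/7$, we have
\[k^3\psi''(k)=\frac{\frac34r+r^2+2r^3}{\sqrt k}<\frac{5.15}{\sqrt8}<2.\]
So $1/k-\psi(k)$ is convex on $[8,\infty)$. Since $\Ee[1/k]=\rho+\rho\theta$, Jensen's inequality yields
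\[\Ee[\psi(k)]\le\psi(1/\rho)+\rho\theta=\frac{\rho^2}{\varphi_0}+\rho\theta.\]
It follows that
\[\Ee[t/k]^2\le\Ee[\varphi(k)t^2]\,\Ee[\psi(k)]\le y^2(\rho^2+\rho\varphi_0\theta)\le\left(\rho y+\frac{\varphi_0y\theta}{2}\right)^2.\]
Now $\varphi_0<1/2$, and $\varphi_0y^2\le1/2$ by Assertion~\ref{as-1}. Hence $\varphi_0y\le1/2$, which proves Assertion~\ref{as-2}.

\medskip
We can now bound $A$. Set
\[P=\Ee\left[(1-2/k)\sqrt{k\gamma}\right]=\sum_e\frac{(k-2)z(e)}{\sqrt{k\,x(e)}}\cdot\sqrt{x(e)\gamma}.\]
Since $x$ is a fractional matching, $\sum_e x(e)\gamma\le L^{-2}\sum_v\ell(v)^2=1/L$. By the Cauchy--Schwarz inequality, $A\ge LP^2$. On the other hand, $\sqrt k-2/\sqrt k\ge6/\sqrt8>21/10$, so Assertion~\ref{as-2} gives
\begin{align*}
P&=\Ee[t]-2\,\Ee[t/k]+\Ee\bigl[(\sqrt k-2/\sqrt k)\,d\bigr]\\
&\ge(1-2\rho)-2\rho(y-1)+\frac{11}{10}D-\frac\theta2.
\end{align*}
We use the inequality $P^2\ge(1-2\rho)^2+2(1-2\rho)\bigl(P-(1-2\rho)\bigr)$, the identity $(1-2\rho)^2+4\rho(1-\rho)=1$ and Assertion~\ref{as-1}. They show that
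\begin{align*}
P^2+4\xi-1&\ge2(1-2\rho)\left(\frac{11}{10}D-2\rho(y-1)-\frac\theta2\right)+16\rho(y-1)\\
&=\frac{11}{5}(1-2\rho)D+(12\rho+8\rho^2)(y-1)-(1-2\rho)\theta\\
&\ge\left(\frac{33}{20}-\frac{13}{8}\right)D-\theta\ \ge\ -\theta,
\end{align*}
where the last line uses $y-1\ge-D$ and $\rho\le1/8$. Consequently,
\[A+3L+3\theta-4\ge L(P^2+4\xi-1)+3\theta\ge(3-L)\theta\ge0.\]
This is~\eqref{eq-goal}.
\end{proof}

We conclude by estimating one average in two ways.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Suppose that the theorem is false, and let $(H,x)$ be a minimal counterexample. By Lemma~\ref{lem-size}, $x$ is positive and all edges have size at least eight. Let $c$ and $q$ be as above, and let $\mathcal Z$ and $T$ be given by Lemma~\ref{lem-two}. We abbreviate $g(\abs{e})$ to $g_e$ and consider
\[S=\sum_{e,e'}q(e)q(e')W(e,e').\]

Since $x$ is a fractional matching, $\sum_{e'}x(e')\abs{e\cap e'}\le\abs{e}$ for every edge $e$. Therefore
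\begin{align*}
S&=\frac{c^2}{2}\sum_{e,e'}x(e)x(e')\abs{e\cap e'}\left(\frac1{g_e^2}+\frac1{g_{e'}^2}\right)\\
&\le c^2\sum_e\frac{\abs{e}\,x(e)}{g_e^2}=c\sum_e\frac{\abs{e}}{g_e}\,q(e)<\sum_e\frac{\abs{e}}{g_e}\,q(e).
\end{align*}

For a lower bound, recall that $W\ge1$ on pairs of edges that meet, and that both $W$ and $T$ vanish on all other pairs. By~\eqref{eq-T} and~\eqref{eq-two},
\begin{align*}
S&\ge\sum_{e,e'\colon e\cap e'\neq\varnothing}q(e)q(e')+\sum_{e,e'}T(e,e')\bigl(W(e,e')-1\bigr)\\
&\ge\frac43\sum_e q(e)+\sum_{e,e'}T(e,e')\left(W(e,e')-\frac43\right).
\end{align*}

We compare the two bounds and use the identity $4g(k)-3k=(k-2)^2/k$. This gives
\[0>\sum_e\frac{(\abs{e}-2)^2}{\abs{e}}\cdot\frac{q(e)}{g_e}+\sum_{e,e'}T(e,e')\bigl(3W(e,e')-4\bigr).\]
By~\eqref{eq-T},
\[\frac{q(e)}{g_e}=\frac{T(e,e)}{q(e)g_e}=\frac{T(e,e)}{c\,x(e)}\ge\sum_{z\in\mathcal Z}\frac{z(e)^2}{x(e)}.\]
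Hence
\[0>\sum_{z\in\mathcal Z}\left[\sum_e\frac{(\abs{e}-2)^2}{\abs{e}}\cdot\frac{z(e)^2}{x(e)}+3\sum_{e,e'}z(e)z(e')W(e,e')-4\Bigl(\sum_e z(e)\Bigr)^2\right].\]
However, Lemma~\ref{lem-int}, applied to the support of $z$, shows that every bracket is non-negative. This contradiction proves the theorem.
\end{proof}

\section{Conclusion}
Our proof leaves Conjecture~\ref{conj} open for hypergraphs that contain edges of sizes between two and seven. The number eight is needed only in Lemma~\ref{lem-int}, and some lower bound on the sizes is necessary there. Indeed, take $n$ edges of size $k$ that share one vertex and are otherwise disjoint, and let $x(e)=z(e)=1/n$. As $n$ grows, the left side of the inequality tends to $(k-2)^2/k+3$, which is less than $4$ for $k\in\{2,3\}$. Edges of these two sizes therefore call for an additional idea, perhaps the extreme point arguments of~\cite{FKS,BH}. We know of no such obstruction for the sizes from four to seven.

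\begin{problem}
Does Lemma~\ref{lem-int} hold for all intersecting families with edges of size at least four?
\end{problem}

A positive answer would extend Theorem~\ref{thm-main} to these sizes, with the rest of the proof unchanged.

The earlier results in~\cite{AAZ,BH,BSSX,CL} come with efficient algorithms. Our argument examines a distribution of maximum entropy in a hypothetical counterexample, and it gives no way to find the matching.

\begin{problem}
Can the matching guaranteed by Theorem~\ref{thm-main} be found in polynomial time?
\end{problem}

\end{document}
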